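# The exceptional set in the Bertini theorem for multiplier ideals: a sharp dimension bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let φ be a quasi-plurisubharmonic function on a complex manifold, and let Λ be a base-point-free linear system. Xia proved that the restriction formula for the multiplier ideals of φ holds for all members of Λ outside a pluripolar set. We show that the exceptional set is much smaller when the map defined by Λ has rank at least two. Apart from countably many locally closed analytic subsets of positive codimension, it has Hausdorff dimension zero and meets every complex curve in a polar set. We prove the corresponding bounds for complete intersections and show that they are optimal for every linear system to which they apply.

## 1. Introduction

Manifolds are second countable. For a quasi-plurisubharmonic (quasi-psh) function $\varphi$, the multiplier ideal $\mathcal J(\varphi)$ consists of the holomorphic germs $f$ with $|f|^2e^{-2\varphi}$ locally integrable. A set is *meagre* (short for analytically meagre) if it lies in a countable union of locally closed analytic subsets of positive codimension. "Pluripolar" means locally pluripolar, and $\dim_H$ is Hausdorff dimension.

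### Previous results

Let $\Lambda\simeq\mathbb P^N$ be a base-point-free linear system on $X$. Consider the smooth members $H$ for which
$$\mathcal J(\varphi|_H)=\mathcal J(\varphi)\cdot\mathcal O_H .$$

* Fujino–Matsumura [FM] proved that these members are dense when $X$ is compact. They also showed that the exceptional set need not be meagre.
* Fujino [F, Theorem 1.1] proved density in the relative setting. He recorded Boucksom's question whether the exceptional set is pluripolar.
* Meng–Zhou [MZ] proved that the exceptional set has measure zero.
* Xia answered Boucksom's question affirmatively, for projective $X$ in [X1] and in general in [X2].

To my knowledge, pluripolarity is the best bound known, and [X1] suggests that it is optimal. However, a pluripolar subset of $\mathbb P^N$ can retain Hausdorff dimension $2N-2$ after the removal of any meagre set. We lower $2N-2$ to $0$.

### New results

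Let $X$ be a connected complex manifold of dimension $n$, not necessarily compact or Kähler. Let $L$ be a line bundle, and let $V\subset H^0(X,L)$ be a base-point-free subspace of dimension $N+1$. Let $\rho$ be the generic rank of the associated map $h:X\to\mathbb P^N$. Fix an integer $r$ and put
$$1\le r<\rho,\qquad q=N+1-r,\qquad m=n-r,\qquad G=\operatorname{Gr}(r,V).$$
Thus $\dim_{\mathbb C}G=rq$. For $W\in G$, let $Y_W$ be the common zero set of the sections in $W$. Call $W$ *regular* if a basis of $W$ has independent differentials along $Y_W$.

Let $\varphi\not\equiv-\infty$ be quasi-psh on $X$. Call $W$ *good* if it is regular, $\varphi$ is not identically $-\infty$ on any component of $Y_W$, and
$$\mathcal J(c\varphi|_{Y_W})=\mathcal J(c\varphi)\cdot\mathcal O_{Y_W}\qquad\text{for all real }c>0. \tag{1}$$
When $r=1$ we also require that the equation of $H=Y_W$ be a non-zero-divisor on every stalk of every $\mathcal O_X/\mathcal J(c\varphi)$. Together with (1), this gives exact sequences
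$$0\to\mathcal J(c\varphi)\otimes\mathcal O_X(-H)\to\mathcal J(c\varphi)\to\mathcal J(c\varphi|_H)\to0 .$$
Let $B\subset G$ be the set of $W$ that are not good.

**Theorem A.** *There is a meagre set $A\subset G$ such that $E=B\setminus A$ has the following properties.*

*(a) $\dim_H E\le 2(r-1)q$.*

*(b) $E\cap M$ is pluripolar in $M$ for every connected locally closed complex submanifold $M\subset G$ with $\dim_{\mathbb C}M>(r-1)q$.*

*In particular, for $r=1$ the set $E\subset\Lambda$ has Hausdorff dimension zero and meets every smooth complex curve in a polar set.*

The case $M=G$ of (b) is the known pluripolarity statement. The proof of (b) uses the local theorem of [X2]. The proof of (a) uses neither [X1] nor [X2].

**Theorem B (sharpness).** *For every $(X,V,r)$ as above there is a quasi-psh function $\varphi$ with all Lelong numbers zero and with the following property. For every meagre $A\subset G$, there are uncountably many disjoint complex submanifolds of dimension $(r-1)q$ in each of which $B\setminus A$ has full measure.*

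So the numbers in (a) and (b) cannot be lowered. For $r=1$, Theorem B says that $B\setminus A$ is uncountable.

**Corollary C.** *Let $r=1$ and $\rho\ge2$. For every $H_0\in\Lambda$, almost every pencil through $H_0$ has only countably many members that are not good.*

**Corollary D.** *Let $\varphi$ be quasi-psh on a domain in $\mathbb P^n$, $n\geq2$, with all Lelong numbers zero. For all hyperplanes $H$ outside a set of Hausdorff dimension zero, all Lelong numbers of $\varphi|_H$ are zero.*

In the setting of [F, Theorem 1.1], apply Theorem A to each component of $X$ on which $h$ has rank at least two, with $\mathbb P^N$ replaced by the span of its image. Good members satisfy the conditions defining Fujino's sets $\mathcal G$ and $\mathcal H$ on the whole component, for all exponents $c$ at once. Neither the rank hypothesis nor the set $A$ can be omitted; see §7.

**Method.** We show that (1) holds as soon as $Y_W$ is in general position with respect to countably many coherent ideals and the mass of $\Delta\varphi$ in thin tubes around $Y_W$ decays with a power saving. A Radon transform estimate then bounds the set of $W$ for which this decay fails.

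Comparing $\varphi$ with its Demailly approximations by Hölder's inequality goes back to [DPS]. Restricting those approximations to a submanifold is the idea behind the trace operator of Darvas–Xia [DX]. The change of variables in Lemma 6 is modelled on Drury's method for $k$-plane transforms [Dr].

## 2. Standard tools

We use the following results. For coherence of multiplier ideals, (T1) and (T3), see [De].

**(T1) Ohsawa–Takegoshi.** For a submanifold $Y$, one has $\mathcal J(\varphi|_Y)\subset\mathcal J(\varphi)\mathcal O_Y$. Also, let $\varphi$ be psh on a ball $\Omega$, with $\varphi(z)>-\infty$. Then some $f\in\mathcal O(\Omega)$ satisfies $f(z)=e^{\varphi(z)}$ and $\int_\Omega|f|^2e^{-2\varphi}\le C_\Omega$.

**(T2) Strong openness [GZ].** For each point $z$, one has $\mathcal J(\varphi)_z=\mathcal J(a\varphi)_z$ for some $a>1$.

**(T3) Skoda.** All Lelong numbers of $\varphi$ vanish if and only if $\mathcal J(c\varphi)=\mathcal O$ for all $c>0$.

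**(T4) Images.** The image of a second countable complex space under a holomorphic map to a manifold is a countable union of locally closed analytic sets (see [Ma, (0.2)]). Such an image is therefore meagre if it has measure zero. By Sard's theorem, critical values form a meagre set.

**(T5) Xia [X2, Theorem 1.1].** Let $\psi$ be psh on a product of polydiscs $D\times D'$. For all $w\in D'$ outside a pluripolar set,
$$\mathcal J(\psi)\cdot\mathcal O_{D\times\{w\}}=\mathcal J(\psi(\cdot,w)),$$
with the convention $\mathcal J(-\infty)=0$. This is used only in §6.

## 3. A criterion for a single submanifold

This section is local. Adding a smooth function to $\varphi$ changes no multiplier ideal, so assume that $\varphi$ is psh near $z_0\in\mathbb C^n$.

For each integer $k\ge1$, choose a finite tuple $g_k$ generating $\mathcal J(k\varphi)$ near $z_0$, and put $\varphi_k=\frac1k\log|g_k|$. This germ is well defined up to a bounded function. On a neighbourhood of $z_0$ depending on $k$,
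$$e^{2k(\varphi_k-\varphi)}\in L^1,\qquad \varphi\le\varphi_k+O(1). \tag{2}$$

The first assertion holds by definition. The second is Demailly's inequality, whose proof we recall. Take the Hilbert space of holomorphic functions on a small ball with $\|f\|^2=\int|f|^2e^{-2k\varphi}<\infty$. For each such $f$, the ratio $|f|/|g_k|$ is bounded on one fixed smaller ball. By Banach–Steinhaus, $|f|\le C\|f\|\,|g_k|$ there. Now (T1) gives $e^{k\varphi}\le C'|g_k|$.

Let $Y$ be a submanifold of codimension $r$ through $z_0$.

**Definition.**

* $Y$ is *admissible* at $z_0$ if, for all $k\geq1$ and $c>0$, the germ $\varphi_k|_Y$ is not identically $-\infty$ and $\mathcal J(c\varphi_k)\mathcal O_Y\subset\mathcal J(c\varphi_k|_Y)$ at $z_0$.
* $Y$ is *tame* at $z_0$ if the germ $\varphi|_Y$ is not identically $-\infty$ and there is $\gamma>0$ such that, for every $k$, the function $e^{\gamma k(\varphi_k-\varphi)}$ is integrable on $Y$ near $z_0$.

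In the second condition the neighbourhood may depend on $k$, but $\gamma$ may not. Both notions are independent of the choices made.

**Lemma 1.** *If $Y$ is admissible and tame at $z_0$, then $\mathcal J(c\varphi|_Y)=\mathcal J(c\varphi)\mathcal O_Y$ at $z_0$ for all $c>0$.*

*Proof.* One inclusion is (T1). For the other, let $f\in\mathcal J(c\varphi)_{z_0}$. By (T2), $f\in\mathcal J(ac\varphi)_{z_0}$ for some $a>1$. Put $a'=a/(a-1)$ and choose $k$ with $\gamma k\ge2a'c$. By (2), $f\in\mathcal J(ac\varphi_k)_{z_0}$. On a small neighbourhood of $z_0$ in $Y$, Hölder's inequality gives
$$\int|f|^2e^{-2c\varphi}\le\Big(\int|f|^2e^{-2ac\varphi_k}\Big)^{1/a}\Big(\int|f|^2e^{2a'c(\varphi_k-\varphi)}\Big)^{1/a'}.$$
The first factor is finite by admissibility, and the second by tameness. ∎

Let $\sigma=\Delta\varphi$ be the Riesz measure of $\varphi$, and write $\mathbb B(z,\delta)$ for Euclidean balls. Lelong's monotonicity formula gives, locally uniformly in $z$,
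$$\sigma(\mathbb B(z,\delta))\le C\delta^{2n-2}. \tag{3}$$
So the $\delta$-tube around $Y$ always has local mass $O(\delta^{2r-2})$. Any power saving implies tameness.

**Proposition 2 (tube criterion).** *Suppose there are a neighbourhood $\Omega$ of $z_0$ and constants $\eta,C>0$ such that, for all small $\delta$,*
$$\sigma\{z\in\Omega:\operatorname{dist}(z,Y)<\delta\}\le C\delta^{2r-2+\eta}. \tag{4}$$
*Then $Y$ is tame at $z_0$.*

*Proof.* Let $\varphi^\delta(z)$ be the average of $\varphi$ over $\mathbb B(z,\delta)$. It is at most the average over the boundary sphere. Jensen's formula for subharmonic functions therefore gives
$$0\le\varphi^\delta(z)-\varphi(z)\le c_n\int_0^\delta\sigma(\mathbb B(z,\tau))\,\tau^{1-2n}\,d\tau .$$
Let $Y_0\Subset Y\cap\Omega$ be a small neighbourhood of $z_0$ in $Y$. By Fubini's theorem and (4),
$$\int_{Y_0}\sigma(\mathbb B(z,\tau))\,dV_Y(z)=\int\operatorname{vol}_Y\big(Y_0\cap\mathbb B(w,\tau)\big)\,d\sigma(w)\le C\tau^{2m}\tau^{2r-2+\eta}.$$
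Since $m+r=n$, it follows that
$$\int_{Y_0}(\varphi^\delta-\varphi)\,dV_Y\le C\delta^\eta. \tag{5}$$
In particular $\varphi$ is finite almost everywhere on $Y_0$.

Fix $k$. Let $z$ lie in a small neighbourhood $Y_k\subset Y_0$ of $z_0$, and let $\delta$ be small in terms of $k$. Apply the submean inequality to $\varphi_k$, then concavity of the logarithm, then (2):
$$\begin{aligned}
\varphi_k(z)-\varphi^\delta(z)&\le\frac1{\operatorname{vol}\mathbb B(z,\delta)}\int_{\mathbb B(z,\delta)}(\varphi_k-\varphi)\\
&\le\frac1{2k}\log\Big(\frac1{\operatorname{vol}\mathbb B(z,\delta)}\int_{\mathbb B(z,\delta)}e^{2k(\varphi_k-\varphi)}\Big)\\
&\le\frac1k\Big(n\log\frac1\delta+C_k\Big).
\end{aligned}$$
Take $\delta=e^{-\lambda/n}$ with $\lambda$ large. By (5) and Chebyshev's inequality,
$$\operatorname{vol}_Y\{z\in Y_k: k(\varphi_k-\varphi)>\lambda+C_k+k\}\le\operatorname{vol}_Y\{z\in Y_0:\varphi^\delta-\varphi>1\}\le Ce^{-\eta\lambda/n}.$$
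Hence $e^{\gamma k(\varphi_k-\varphi)}\in L^1(Y_k)$ for every $0<\gamma<\eta/n$. This range does not depend on $k$. ∎

## 4. The meagre set

Since $V$ is base-point-free, $U=\{(z,W):z\in Y_W\}$ is a Grassmann bundle over $X$. Let $U^\circ\subset U$ be the open set where a basis of $W$ has independent differentials at $z$.

### Charts

Let $(z_0,W_0)\in U^\circ$. Choose a basis $s=(s_1,\dots,s_r)$ of $W_0$ and complete it by $t=(t_1,\dots,t_q)$ to a basis of $V$. For an $r\times q$ matrix $p$, let $W_p$ be spanned by the entries of $s-pt$. The entries of $p$ are coordinates on $G$.

Trivialize $L$ near $z_0$, and take coordinates $z=(x,y)\in\mathbb C^m\times\mathbb C^r$ centred at $z_0$ with $y=s$. The implicit function theorem gives a polydisc $D\subset\mathbb C^m$ and balls $Q\subset\mathbb C^r$, $P\subset\mathbb C^{rq}$, all centred at $0$, such that
$$Y_p:=Y_{W_p}\cap(D\times Q)=\{(x,F(x,p)):x\in D\}\qquad(p\in P).$$
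Here $F$ is holomorphic near $\overline D\times\overline P$ and takes values in $\frac12Q$. From $F(x,p)=p\,t(x,F(x,p))$ we get
$$\partial_pF(x,0)\,\dot p=\dot p\;t(x,0). \tag{6}$$
We call these data a *chart*. After adding a smooth function, we assume that $\varphi$ is psh near $\overline D\times\overline Q$.

### General position

**Lemma 3.** *Let $\mu:Z\to X$ be a holomorphic map from a manifold. For $W$ outside a meagre set, the pull-backs of a basis of $W$ have independent differentials along $\mu^{-1}(Y_W)$.*

*Proof.* By base-point-freeness, the equations $\mu^*(s-pt)=0$ have surjective derivative in $p$ along their zero set. So they define a submanifold of $Z\times G$. The required property says exactly that $W$ is a regular value of its projection to $G$. Apply (T4). ∎

Call a regular $W$ *degenerate* if some section in $V\setminus W$ vanishes on a component of $Y_W$. Let $A_0$ be the set of $W$ that are non-regular or degenerate. The next lemma is a local form of the classical fact that general hyperplane sections are linearly nondegenerate. It is where we use $r<\rho$.

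**Lemma 4.** *$A_0$ is meagre.*

*Proof.* The non-regular $W$ are handled by Lemma 3. For $(z,W)\in U^\circ$, let $K(z,W)\supset W$ be the space of sections in $V$ vanishing on the germ $(Y_W,z)$. In a chart, it is the common kernel of the linear forms
$$v\mapsto\partial_x^\alpha\big[v(x,F(x,p))\big],\qquad\alpha\in\mathbb N^m,$$
which depend holomorphically on $(x,p)$. Thus $Z=\{\dim K>r\}$ is analytic in $U^\circ$.

We claim that $Z$ has empty interior. Otherwise there is a nonempty open subset of $Z$ on which $h$ has rank $\rho$ and $K$ is a holomorphic vector bundle. Take a chart inside this subset. Since $\rho>r$, the map $h$ is nonconstant on each $Y_p$. By the identity theorem, $K$ does not depend on $x$.

After shrinking, we obtain a holomorphic map $\kappa:P\to V$ with $\kappa(p)\notin W_p$ and $\kappa(p)|_{Y_p}=0$. We may also assume that $t_1$ vanishes nowhere on the chart.

Put $\Sigma=s-pt$. Let $j\ge1$ be the order of vanishing of the nonzero function $\kappa(p)(z)$ along the submanifold $\{\Sigma=0\}$. Shrinking again, write
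$$\kappa(p)(z)=\sum_{|\alpha|=j}a_\alpha(z,p)\,\Sigma^\alpha ,$$
where some $a_\alpha$ is not identically zero on $\{\Sigma=0\}$.

The space $V|_{Y_p}$ is spanned by the functions $t_l|_{Y_p}$. All $p$-derivatives of $\kappa$ lie in $V$, and $\partial\Sigma_i/\partial p_{il}=-t_l$. Differentiate $j$ times, using $\alpha_i$ entries from the $i$-th row of $p$, and restrict to $Y_p$. This gives
$$(a_\alpha\,t_{l_1}\cdots t_{l_j})|_{Y_p}\in V|_{Y_p}\qquad\text{for all }\alpha,\ l_1,\dots,l_j .$$
So multiplication by $a_\alpha t_{l_1}\cdots t_{l_{j-1}}$ preserves the nonzero finite-dimensional space $V|_{Y_p}$. It has an eigenvector and $Y_p$ is connected. Hence this function is constant on $Y_p$.

Suppose $j\ge2$. Choose $\alpha$ and $p$ with $a_\alpha|_{Y_p}\not\equiv0$. Dividing $a_\alpha t_1^{j-2}t_l$ by $a_\alpha t_1^{j-1}$ shows that every $t_l/t_1$ is constant on $Y_p$. Then $h$ is constant on $Y_p$, a contradiction.

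Suppose $j=1$. The coefficient of $\Sigma_i$ equals a constant $c_i(p)$ on $Y_p$, and $c_i$ is holomorphic. Then $\kappa-\sum c_i(p)\Sigma_i$ has the same properties as $\kappa$ and vanishes to order at least two. We have just excluded this. The claim follows.

Thus $Z$ has measure zero in $U^\circ$. By Fubini's theorem, for almost every $W$ it meets the fibre of $U^\circ\to G$ over $W$ in a null set. That intersection is open in the fibre, so it is empty. The image of $Z$ in $G$ is therefore null, and it is meagre by (T4). It contains all degenerate $W$. ∎

**Lemma 5.** *There is a meagre set $A\supset A_0$ such that, for $W\notin A$, the manifold $Y_W$ is admissible at all its points and, if $r=1$, the non-zero-divisor condition holds. If all Lelong numbers of $\varphi$ vanish, one can take $A=A_0$.*

*Proof.* Fix $k$. Cover $X$ by countably many open sets $\Omega$ over which $\mathcal J(k\varphi)$ has a log resolution $\mu:\Omega'\to\Omega$ (Hironaka; see [W]). Thus $\mu$ is a proper modification that is an isomorphism off a simple normal crossing divisor $S$, and $\mathcal J(k\varphi)\mathcal O_{\Omega'}$ defines a divisor supported in $S$.

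Apply Lemma 3 to $\Omega'$ and to every intersection of components of $S$. Add the resulting meagre sets, for all $k$ and $\Omega$, to $A_0$.

Let $W$ lie outside this union, with basis $s$. Put $Y=Y_W\cap\Omega$ and $Y'=\mu^{-1}(Y)$. Near each point of $Y'$ there are coordinates $(\xi_1,\dots,\xi_m,\mu^*s)$ with $S\subset\{\xi_1\cdots\xi_m=0\}$. In them, $\mathcal J(k\varphi)\mathcal O_{\Omega'}$ is generated by a monomial $\xi^a$, and the Jacobian of $\mu$ is a unit times a monomial $\xi^e$.

Consequently $Y'\to Y$ is a proper modification, and $\varphi_k|_Y$ is nowhere identically $-\infty$. Using $s$ as the last $r$ coordinates on $\Omega$ shows that the Jacobian of $Y'\to Y$ is also a unit times $\xi^e$.

For holomorphic $f$, the function $|f\circ\mu|^2\prod|\xi_i|^{2(e_i-ca_i/k)}$ is locally integrable exactly when
$$\operatorname{ord}_{\xi_i}(f\circ\mu)>ca_i/k-e_i-1\quad\text{for all }i.$$
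These inequalities persist on restriction to $Y'$. Change of variables and properness give $\mathcal J(c\varphi_k)\mathcal O_Y\subset\mathcal J(c\varphi_k|_Y)$ for all $c>0$. This proves admissibility.

Now let $r=1$. For rational $c>0$, the sheaf $\mathcal O_X/\mathcal J(c\varphi)$ has countably many associated irreducible subvarieties [S]. Choose a point on each, and add to $A$ the members passing through one of these points. This adds countably many hyperplanes of $\Lambda$ and ensures the non-zero-divisor condition for rational $c$. By (T2), each stalk $\mathcal J(c\varphi)_z$ with $c$ real equals one with $c$ rational. So the condition holds for all $c$.

If all Lelong numbers vanish, all $\mathcal J(c\varphi)$ are trivial by (T3). Both conditions then hold for every regular $W$. ∎

Fix this $A$ and put $E=B\setminus A$. Lemmas 1 and 5 show:
$$\text{if }W\in E,\text{ then }Y_W\text{ fails to be tame at some point.} \tag{7}$$

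## 5. Proof of Theorem A(a)

Consider a chart centred at $(z_0,W_0)$ with $W_0\notin A_0$. For $\mathbf x=(x_1,\dots,x_q)\in D^q$, define
$$F_{\mathbf x}:P\to Q^q,\quad F_{\mathbf x}(p)=(F(x_1,p),\dots,F(x_q,p)),\qquad\Theta(\mathbf x,p)=\det\partial_pF_{\mathbf x}(p).$$
The source and target of $F_{\mathbf x}$ both have dimension $rq$. By (6),
$$\Theta(\mathbf x,0)=\pm\big(\det[t_j(x_i,0)]_{i,j}\big)^r .$$
Since $W_0$ is not degenerate, the germs $t_j(\cdot,0)$ are linearly independent. Hence $\Theta(\cdot,0)\not\equiv0$.

Apply Weierstrass preparation after a linear change of the variables $\mathbf x$. Near the origin, $\Theta$ is a unit times a monic polynomial of some degree $e$ in one of these variables. If $\beta>0$ and $\beta e<2$, the integral of $|\cdot|^{-\beta}$ of such a polynomial over a fixed disc is bounded independently of its roots. After shrinking $D$ and $P$, we therefore have
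$$\sup_{p\in P}\int_{D^q}|\Theta(\mathbf x,p)|^{-\beta}\,d\mathbf x<\infty. \tag{8}$$

The *inner part* of the chart is the open subset of $U$ given by $x\in\frac12D$, $p\in\frac12P$. Fix countably many charts satisfying (8) whose inner parts cover $\{(z,W)\in U:W\notin A_0\}$. We work in one of them.

**Lemma 6.** *Put $b=q(2+\beta)/\beta$. For a Borel function $u:D\times Q\to[0,1]$, let $Ru(p)=\int_Du(x,F(x,p))\,dx$. Then, with $C$ independent of $u$,*
$$\int_P(Ru)^b\,dp\le C\Big(\int_{D\times Q}u\Big)^q .$$

*Proof.* First, $F_{\mathbf x}$ is injective on $\{p:\Theta(\mathbf x,p)\ne0\}$. Indeed, the equation $F_{\mathbf x}(p)=(y_1,\dots,y_q)$ is equivalent to the system $y_i=p\,t(x_i,y_i)$, which is linear in $p$. If it has two solutions in $P$, then $F_{\mathbf x}$ is constant on the segment joining them. So $\Theta$ vanishes at both.

Put $\Pi(\mathbf x,p)=\prod_iu(x_i,F(x_i,p))$ and $\theta=\beta/(2+\beta)$. Since $0\le\Pi\le1$ and $2\theta=\beta(1-\theta)$, wherever $\Theta\neq0$ we have
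$$\Pi\le(\Pi|\Theta|^2)^\theta\,(|\Theta|^{-\beta})^{1-\theta}.$$
Also $(Ru(p))^q=\int_{D^q}\Pi\,d\mathbf x$. Hölder's inequality and (8) give
$$(Ru(p))^b\le C\int_{D^q}\Pi\,|\Theta|^2\,d\mathbf x .$$
Integrate over $P$. For fixed $\mathbf x$, substitute $\mathbf y=F_{\mathbf x}(p)$, whose real Jacobian is $|\Theta|^2$. By injectivity,
$$\int_P(Ru)^b\,dp\le C\int_{D^q}\int_{Q^q}\prod_iu(x_i,y_i)\,d\mathbf y\,d\mathbf x=C\Big(\int_{D\times Q} u\Big)^q.\qquad∎$$

For $\eta>0$ and small $\delta>0$, set
$$T(p,\delta)=\{(x,y):x\in\tfrac12D,\ |y-F(x,p)|<\delta\},$$
$$E_{\eta,\delta}=\{p\in\tfrac12P:\sigma(T(p,\delta))\ge\delta^{2r-2+\eta}\}.$$

**Lemma 7.** *$E_{\eta,\delta}$ can be covered by at most $C\delta^{-2(r-1)q-b\eta}$ balls of radius $2\delta$, with $C$ independent of $\delta$.*

*Proof.* Since $F$ is Lipschitz, there is a constant $C_1$ such that
$$|(x,y)-(x',F(x',p'))|<C_1\delta$$
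whenever $(x,y)\in T(p,\delta)$, $|x'-x|<\delta$ and $|p'-p|<\delta$. Put
$$u(z)=c_0\,\delta^{2-2n}\,\sigma(\mathbb B(z,C_1\delta)).$$
By (3), we can choose $c_0>0$ independent of $\delta$ so that $u\le1$ on $D\times Q$. Fubini's theorem gives $\int_{D\times Q}u\le C\delta^2$.

Let $p\in E_{\eta,\delta}$ and $|p'-p|<\delta$. Each point $(x,y)\in T(p,\delta)$ lies in $\mathbb B((x',F(x',p')),C_1\delta)$ for all $x'$ within distance $\delta$ of $x$. Fubini's theorem now gives
$$Ru(p')\ge c_1\,\delta^{2-2n}\,\delta^{2m}\,\sigma(T(p,\delta))\ge c_1\delta^\eta ,$$
with $c_1>0$ independent of $\delta$.

By Lemma 6, the $\delta$-neighbourhood of $E_{\eta,\delta}$ in $\mathbb C^{rq}$ has volume at most $C\delta^{2q-b\eta}$. A maximal $2\delta$-separated subset of $E_{\eta,\delta}$ therefore has at most $C\delta^{2q-b\eta-2rq}$ points. The balls of radius $2\delta$ about these points cover $E_{\eta,\delta}$. ∎

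Let $E_\eta$ be the set of $p$ that belong to $E_{\eta,2^{-j}}$ for infinitely many $j$. If $\alpha>2(r-1)q+b\eta$, the series
$$\sum_j2^{j(2(r-1)q+b\eta)}\,2^{-j\alpha}$$
converges. By Lemma 7, $E_\eta$ then has zero $\alpha$-dimensional Hausdorff measure. Consequently $E_*=\bigcap_{\eta>0}E_\eta$ satisfies
$$\dim_HE_*\le2(r-1)q .$$

Let $p\in\frac12P\setminus E_*$. For some $\eta>0$ we have $\sigma(T(p,\delta))=O(\delta^{2r-2+\eta})$, first for dyadic $\delta$ and then for all small $\delta$ by monotonicity. Near a point of $Y_p$, the distance to $Y_p$ is comparable to $|y-F(x,p)|$. So (4) holds at every point of $Y_p$ over $\frac12D$. By Proposition 2, $Y_p$ is tame at these points.

By (7), $E$ is contained in the union of the sets $E_*$ over our countably many charts. This proves (a). ∎

## 6. Proof of Theorem A(b)

**Lemma 8.** *Let $\Phi$ be a holomorphic map between open subsets of $\mathbb C^\ell$, with Jacobian determinant $J\not\equiv0$ near $\zeta_0$. If a Borel function $v\ge0$ is integrable near $\Phi(\zeta_0)$, then $|J|^{2\ell+4}\,v\circ\Phi$ is integrable near $\zeta_0$.*

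*Proof.* Work in a small closed ball about $\zeta_0$. Put $S_j=\{2^{-j}\le|J|<2^{1-j}\}$. These sets are empty for $j$ below some integer $j_0$.

For $\zeta\in S_j$, Cramer's rule and Taylor's formula give
$$|\Phi(\zeta')-\Phi(\zeta)|\ge c\,2^{-j}|\zeta'-\zeta|-C|\zeta'-\zeta|^2 .$$
So distinct points of $S_j$ with the same image are at least $c'2^{-j}$ apart. Each fibre of $\Phi|_{S_j}$ thus has at most $C2^{2\ell j}$ points. By change of variables,
$$\int_{S_j}|J|^{2\ell+4}\,v\circ\Phi\le C\,2^{-(2\ell+2)j}\,2^{2\ell j}\int v .$$
Summing over $j\ge j_0$ proves the lemma. ∎

Let $d=\dim M>(r-1)q$. Take one of the charts of §5 and a point $p_0\in M\cap\frac12P$. By (8), $\Theta(\mathbf x,p_0)\neq0$ for some $\mathbf x$. So the $q$ linear maps
$$\partial_pF(x_i,p_0):T_{p_0}M\to\mathbb C^r$$
have zero common kernel. Since $d>(r-1)q$, one of them has rank $r$.

Hence there is a coordinate polydisc $M_0\subset M\cap P$ about $p_0$, with coordinates $w=(w',w'')\in\mathbb C^r\times\mathbb C^{d-r}$, such that
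$$J(x,w)=\det\frac{\partial F}{\partial w'}(x,w)\not\equiv0\quad\text{on }D\times M_0 .$$
Here we identify $w$ with the corresponding point of $P$.

The function $J$ is the Jacobian of $\Phi(x,w)=(x,F(x,w),w'')$, a map between spaces of dimension $\ell=m+d$. In particular $\Phi$ is open somewhere. So the psh function $\psi(x,w)=\varphi(x,F(x,w))$ is not identically $-\infty$.

Let $g$ be a germ in $\mathcal J(k\varphi)$. Lemma 8, applied to $v=|g|^2e^{-2k\varphi}$, shows that
$$J^{\ell+2}\,g(x,F(x,w))\in\mathcal J(k\psi). \tag{9}$$
The factor $J^{\ell+2}$ does not depend on $k$.

Apply (T5) to each $k\psi$. Let $\mathcal P\subset M_0$ be the union of the resulting pluripolar sets and the proper analytic set $\{w:J(\cdot,w)\equiv0\}$. As a countable union of pluripolar sets, $\mathcal P$ is pluripolar.

Take $w\in M_0\setminus(\mathcal P\cup A)$ and $z_0\in Y_w$. Regard $J(\cdot,w)$ as a function on $Y_w$. By (9) and (T5), the entries of $J^{\ell+2}g_k|_{Y_w}$ belong to $\mathcal J(k\varphi|_{Y_w})_{z_0}$. By admissibility they are not all zero. Hence the germ $\varphi|_{Y_w}$ is not identically $-\infty$, and
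$$f_k=|J|^{\ell+2}e^{k(\varphi_k-\varphi)}$$
is square integrable on $Y_w$ near $z_0$.

Choose $\gamma\in(0,1]$ such that $|J|^{-2(\ell+2)\gamma}$ is integrable on $Y_w$ near $z_0$. By Cauchy–Schwarz, for every $k$,
$$\int e^{\gamma k(\varphi_k-\varphi)}\le\Big(\int f_k^{2\gamma}\Big)^{1/2}\Big(\int|J|^{-2(\ell+2)\gamma}\Big)^{1/2}<\infty$$
on a neighbourhood of $z_0$ in $Y_w$. So $Y_w$ is tame at every point.

For each chart, cover $M\cap\frac12P$ by countably many such polydiscs $M_0$. By (7), $E\cap M$ lies in the union of the corresponding sets $\mathcal P$. This proves (b). ∎

## 7. Sharpness and the corollaries

### Proof of Theorem B

Choose a point $z_0$ where $h$ has rank at least $r+1$. There are sections $s_1,\dots,s_r,g\in V$ vanishing at $z_0$ with independent differentials. Take the chart of §4 defined by $s$. Shrink $P$ so that $g$ has a simple zero on $Y_p$ for every $p\in P$.

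Give $L$ the metric with $\sum|s_i|^2+\sum|t_j|^2=1$. Let $\omega\ge0$ be its curvature form, normalized so that the logarithm of the norm of a nonzero section is $\omega$-psh.

Note that $q\geq2$. Put $\ell_j=\exp(-2^{qj})$ and, for small $\varepsilon>0$, consider the Cantor set
$$\mathcal C=\Big\{\varepsilon\sum_{j\ge1}d_j\ell_j:\ d_j\in\{0,1\}\Big\}\subset\mathbb C .$$
Let $\nu$ be the probability measure on $\mathcal C$ given by independent fair digits $d_j$. It has no atoms. Write $\nu^q$ for the product measure on $\mathcal C^q$.

If two points of $\mathcal C^q$ have the same first $j$ digits in every coordinate, their distance is less than $\ell_{j+1}$. So $\nu^q(\mathbb B(a,\ell_{j+1}))\ge2^{-qj}$ for every $a\in\mathcal C^q$. Therefore
$$\int\log\frac1{|a-a'|}\,d\nu^q(a')=\int_0^\infty\nu^q(\mathbb B(a,e^{-\lambda}))\,d\lambda\ge\sum_{j\geq1}\big(2^{q(j+1)}-2^{qj}\big)2^{-qj}=\infty. \tag{10}$$

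Define on $X$
$$v=\int\log|s_1-a'\cdot t|\,d\nu^q(a')-2,\qquad\varphi=\max\{-\sqrt{-v},\ \log|g|\}.$$
The function $v$ is $\omega$-psh and $v\le-1$. For small $\varepsilon$ it is finite at a chosen point where $s_1\ne0$.

On $(-\infty,-1]$, the function $\tau\mapsto-\sqrt{-\tau}$ is convex with derivative in $(0,\frac12]$. Hence $\varphi$ is $\omega$-psh. For every $\epsilon>0$ we have $\varphi\ge\epsilon v-C_\epsilon$. So all Lelong numbers of $\varphi$ vanish, and $\mathcal J(\varphi)=\mathcal O_X$.

For $a\in\mathcal C^q$, let $M_a\subset P$ consist of the matrices with first row $a$. For small $\varepsilon$ these are nonempty disjoint manifolds of dimension $(r-1)q$.

Let $p\in M_a$. On $Y_{W_p}$ we have $s_1=a\cdot t$, so $|s_1-a'\cdot t|\le|a-a'|$. By (10), $v=-\infty$ on $Y_{W_p}$, and thus $\varphi=\log|g|$ there. Since $g$ has a zero on $Y_p$, the ideal $\mathcal J(\varphi|_{Y_p})$ is nontrivial. Hence $M_a\subset B$.

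A product of non-atomic measures on $\mathbb C$ gives zero mass to the zero set of a nonzero holomorphic function on a polydisc. This follows from Fubini's theorem by induction on the number of variables. So the product of $\nu^q$ on the first row with Lebesgue measure on the other rows gives zero mass to every meagre set $A$.

For $\nu^q$-almost every $a$, the set $M_a\setminus A$ therefore has full measure in $M_a$. There are uncountably many such $a$. ∎

### Proof of Corollary C

Projection from $H_0$ is a locally Lipschitz map $\Lambda\setminus\{H_0\}\to\mathbb P^{N-1}$. By Theorem A(a), the pencils through $H_0$ that meet $E\setminus\{H_0\}$ form a set of Hausdorff dimension zero. This set is null because $N\ge2$.

Cover $A$ by countably many locally closed analytic sets of positive codimension. A pencil that meets their union in an uncountable set meets one of them in a set containing a disc. The union has measure zero, so by Fubini's theorem such pencils through $H_0$ also form a null set. Every remaining pencil meets $B\subset A\cup E$ in a countable set. ∎

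### Proof of Corollary D

Take $V$ to be the space of linear forms and $r=1$. Then $A_0=\varnothing$, so Lemma 5 allows $A=\varnothing$. Theorem A(a) gives $\dim_HB=0$. For $H\notin B$, all ideals $\mathcal J(c\varphi|_H)$ are trivial by (1). The conclusion follows from (T3). ∎

### Remarks

1. *The meagre set is necessary.* For $\varphi=\log|z|$ on $\mathbb C^2$, formula (1) fails at $c=1$ for every line through the origin.

2. *The rank hypothesis is necessary.* Let $X$ be the unit disc, and let $V$ be the polynomials of degree at most $N$, with $N\geq2$. Take $r=\rho=1$. Let $\varphi$ be the logarithmic potential of the measure $\nu$ constructed above, say with $q=2$. The computation (10) shows that $\varphi=-\infty$ on $\mathcal C$. So every polynomial $(z-a)f(z)$ with $a\in\mathcal C$ lies in $B$. Where $f(a)\ne0$, the pair $(a,[f])$ gives local coordinates on $\Lambda$. The product-measure argument above then gives $\dim_H(B\setminus A)\geq2N-2$ for every meagre $A$.

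3. Theorems A and B determine the optimal Hausdorff dimension, but not the optimal gauge function. For $r=1$, I do not know whether $E$ always has zero capacity for the kernel $\log(1/|p-p'|)$ on $\mathbb C^N$. Theorem A(b) gives this for its intersection with each smooth complex curve.
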